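\documentclass{article}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dmu}{\,d\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}
\parskip=\smallskipamount
\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\numberwithin{THM}{section}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\newtheorem{LEM}[THM]{Lemma}

\title{Willmore Flow of Complete Surfaces\\ under a Sharp Bound on the Tracefree Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Willmore flow of complete immersed surfaces in $\bR^n$ that need not be proper.
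Suppose that the integral of $|A^0|^2$ over every geodesic ball of radius $\varrho$ is at most $e_0$, where $e_0<8\pi$ if $n=3$ and $e_0<4\pi$ if $n\geq4$.
We prove that the flow exists for a time $c(n,e_0)\varrho^4$ and is unique among solutions with scale-invariant curvature bounds.
Both thresholds are optimal.
We also prove the energy identity, and convergence to a plane for non-compact surfaces whose total energy is below the threshold.
\end{abstract}

\section{Introduction}
For an immersed surface $f:\Sigma^2\to\bR^n$, $n\geq3$, let $A$ be the second fundamental form, $H$ its trace, and $A^0$ its tracefree part.
The energy densities of
\[
\mathcal W(f)=\frac12\int_\Sigma|A|^2\dmu\qquad\text{and}\qquad\cE(f)=\int_\Sigma|A^0|^2\dmu
\]
differ by the Gauss curvature, so the two energies have the same first variation
\[
\bW(f)=\Delta H+\inner{A^0_{ij}}{H}A^0_{ij}.
\]
We study the initial value problem
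\begin{equation}\label{pde}
\partial_tf=-\bW(f),\qquad f|_{t=0}=f_0.
\end{equation}

For closed surfaces, Kuwert and Sch\"atzle \cite[Theorem 1.2]{KS02} found a small constant $\eps_1(n)$ with the following property.
If the integral of $|A|^2$ over the preimage of each Euclidean ball of radius $\varrho$ is at most $\eps_1$, then the flow exists for a time $c(n)\varrho^4$.
Li \cite[Theorem 6.5]{Li} extended this to complete, properly immersed surfaces, and his theorem is our starting point.
Other existence results in the non-compact case concern entire graphs with small Lipschitz constant \cite{KL} and uniformly regular hypersurfaces \cite{LSS}.
For closed surfaces, Palmurella and Rivi\`ere \cite{PR} work with the explicit bound $8\pi/3$ for the integral of $|A|^2$ over conformal discs.

The value of $\eps_1$ matters more for a non-compact surface than for a closed one.
A closed surface satisfies the hypothesis once $\varrho$ is small.
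A non-compact surface may carry a fixed amount of curvature on smaller and smaller balls, and then no choice of $\varrho$ helps.
Set
\[
E_3=8\pi,\qquad E_n=4\pi\quad(n\geq4).
\]
These are the values of $\cE$ for the catenoid and for the complex parabola, and they are familiar from the work of M\"uller and \v Sver\'ak \cite{MS}.
Let $D_0(p,\varrho)$ denote a geodesic ball of the initial surface.
Our main result is the following.

\noindent{\bf Theorem \ref{existence}. }{\it
Let $f_0:\Sigma\to\bR^n$ be a smooth, complete immersion.
Suppose that for some $\varrho>0$ and $e_0<E_n$,
\begin{equation}\label{hyp}
\int_{D_0(p,\varrho)}|A^0|^2\dmu\leq e_0\qquad\text{at }t=0\text{, for all }p\in\Sigma.
\end{equation}
Then \eqref{pde} has a smooth solution on $\Sigma\times[0,c_1^{-1}\varrho^4]$, where $c_1=c_1(n,e_0)$.
If $\Sigma$ is non-compact, then every $f_t$ is complete, and
\begin{equation}\label{estimates}
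|f_t-f_0|\leq c(n,e_0)\,t^{1/4},\qquad|\nabla^kA|\leq c(n,e_0,k)\,t^{-(k+1)/4}\quad\text{for all }k\geq0.
\end{equation}
}

This improves \cite[Theorem 6.5]{Li} in four ways.
The immersion need not be proper.
The balls are intrinsic, so different sheets in one Euclidean ball are not added up.
Only the tracefree curvature is restricted.
Finally, any number below $E_n$ may replace $\eps_1$.
In particular, the flow exists for every complete surface with $A^0\in L^p$ for some $2\leq p\leq\infty$ (Corollary \ref{Lp}).

The range of $e_0$ cannot be enlarged, even for embedded surfaces, Euclidean balls and the full curvature:

\noindent{\bf Theorem \ref{sharp}. }{\it
For every $n\geq3$ and $\delta>0$ there is a closed embedded surface in $\bR^n$ such that
\[
\sup_{y\in\bR^n}\int_{\Sigma\cap B_1(y)}|A|^2\dmu<E_n
\]
and whose Willmore flow becomes singular by time $\delta$.
Hence there is a complete, properly embedded, disconnected surface with $\int_{\Sigma\cap B_1(y)}|A|^2\dmu<E_n$ for all $y$, for which \eqref{pde} has no smooth solution on any time interval.
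}

For $n=3$ the examples are tori of revolution with a thin catenoidal neck.
Such necks also appear in Blatt's example \cite{Bl}, where a singularity is shown to form in finite or infinite time.

We call a solution \emph{tame} if $|\nabla^kA|\leq c\,t^{-(k+1)/4}$ for $k=0,\dots,3$ and some $c$.
The uniqueness theorem \cite[Theorem 7.8]{Li} assumes properness, small concentration, a bound on area growth, and local bounds for five derivatives of $A$.
Its proof goes through uniform bounds for $A,\dots,\nabla^3A$.
Within the class of tame solutions, properness alone is enough.

\noindent{\bf Theorem \ref{uniqueness}. }{\it
Let $f_0$ be a smooth immersion that is either proper, or complete and satisfies \eqref{hyp} for some $\varrho>0$ and $e_0<\infty$.
Then any two tame solutions of \eqref{pde} on $\Sigma\times[0,T]$ coincide.
}

We also replace the energy inequality \cite[Corollary 6.6]{Li} by an identity for $\cE$ (Corollary \ref{identity}).
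It leads to the following result, which should be compared with the small energy results \cite[Corollaries 8.4 and 8.5]{Li} and with the theorem of Kuwert and Sch\"atzle for spheres \cite{KS04}.

\noindent{\bf Theorem \ref{convergence}. }{\it
Let $f_0$ be complete, connected and non-compact, with $\cE(f_0)\leq E_n$.
In the case of equality, assume that $\bW(f_0)\not\equiv0$.
Then the flow exists for all time.
As $t\to\infty$, we have $\mathcal W(f_t)\to0$ and $t^{(k+1)/4}\|\nabla^kA\|_\infty\to0$ for all $k\geq0$.
}

The integral estimates of \cite{KS02,Li} need small energy and ambient cutoff functions, so we argue differently.
We first show that a tame flow, however large its constant, can move only a little energy across a geodesic annulus in a short time.
A blowup argument and a gap theorem then replace the large constant by one that depends only on $n$ and $e_0$.
This lets us extend local solutions over a geometric sequence of times, following the scheme of Hochard \cite{Ho} and Simon--Topping \cite{ST} for the Ricci flow.
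Uniqueness under scale-invariant bounds was proved for the Ricci flow by Lee \cite{Lee}.
In place of a maximum principle, we compare the two solutions directly in their given parametrizations.

Three questions remain open here.
The constant $c_1$ comes from a compactness argument, and we do not determine its behavior as $e_0\to E_n$.
We prove nothing about uniqueness among solutions that are not tame.
We do not know whether the surface without any solution in Theorem \ref{sharp} can be chosen connected.

\section{Conventions}\label{conventions}
We use the following notation.
\begin{itemize}
\item Surfaces are smooth, without boundary, and possibly non-orientable.
They are connected unless we say otherwise; Theorems \ref{existence} and \ref{uniqueness} can be applied to each component.
The letter $U$ denotes a non-compact surface, which need not be complete.
\item A \emph{flow} is a family of immersions $f_t=f(\cdot,t)$ that solves $\partial_tf=-\bW(f)$ and is smooth up to any endpoints of its time interval.
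\item $g=g(t)$ is the induced metric, $d_t$ its distance, and $D_t(p,R)$ its open ball.
Euclidean balls are written $B_R(y)$.
We put $\cE_t(V)=\int_V|A^0|^2\dmu$ at time $t$.
\item $\cK=\max_{0\leq k\leq3}|\nabla^kA|^{1/(k+1)}$.
A flow on $U\times[0,T]$ is \emph{$\Lambda$-tame} if $\cK\leq\Lambda t^{-1/4}$.
Both $\cE$ and $\Lambda$-tameness are invariant under the rescaling $\ell^{-1}f(\cdot,\ell^4t)$.
\end{itemize}
The Gauss and Codazzi equations and the evolution of the metric give
\begin{equation}\label{basic}
K=\tfrac14|H|^2-\tfrac12|A^0|^2,\qquad\nabla_jH=2\nabla_iA^0_{ij},\qquad\partial_tg=2\inner{\bW}{A}.
\end{equation}
We also use a standard fact from the proof of \cite[Theorem 1.2]{KS02}.
In a fixed chart and on a bounded time interval, all derivatives of $f$ and $g^{-1}$ are bounded in terms of their bounds at one time and of bounds for all $\nabla^kA$.
We refer to these as the \emph{coordinate bounds}.

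\section{General inequalities}
In this section we collect estimates that hold at a single scale.

\subsection{Area of geodesic balls}
The next lemma is the reason why no hypothesis on $H$ is needed.
Its test function goes back to Pogorelov's work on stable minimal surfaces; see \cite{BC}.

\begin{LEM}\label{area}
Let $f:U\to\bR^n$ be an immersion, $D(p,R)\Subset U$, and $\varphi=(1-d(p,\cdot)/R)_+$.
With a universal constant $c$,
\[
R^{-2}\mu(D(p,R))+\int\varphi^2|H|^2\dmu\leq c\Big(1+\int\varphi^2|A^0|^2\dmu\Big).
\]
\end{LEM}
\begin{proof}
On a complete, non-compact, oriented surface, the length inequality of Fiala, Hartman and Shiohama--Tanaka implies
\[
\int\varphi^2K\dmu\leq2\pi-2R^{-2}\mu(D(p,R));
\]
see \cite[Lemma 2.3]{BC}.
We can arrange completeness by enlarging the metric outside the ball.
The claim then follows from \eqref{basic}.
If $U$ is not orientable, we use the orientation cover.
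The function $\varphi$ of the cover is at most the pullback of $\varphi$, with equality at one point of each fiber at least, so only a factor $2$ is lost.
\end{proof}

\subsection{Local graphs}
\begin{LEM}\label{graph}
Let $f$ be a flow on $U\times[0,1]$ with $\cK\leq\Lambda$ and $D_1(p,1)\Subset U$.
Choose coordinates in which $f(p,1)=0$ and the tangent plane at $(p,1)$ is $\bR^2\times\{0\}$.
There exist $\sigma_0=\sigma_0(n,\Lambda)>0$ and a smooth map
\[
u:B^2_{\sigma_0}\times[1-\sigma_0^4,1]\to\bR^{n-2},\qquad|Du|\leq\tfrac1{10},
\]
such that $f_t$ maps a neighborhood $S_t\subset D_1(p,1)$ of $p$ diffeomorphically onto the graph of $u(\cdot,t)$.
Each derivative of $u$ is bounded in terms of $n$, $\Lambda$ and its order.
At $(p,1)$,
\begin{equation}\label{interp}
|\nabla^kA|\leq c(n,\Lambda,k)\quad(k\geq0),\qquad\sum_{k=0}^3|\nabla^kA^0|\leq c(n,\Lambda)\,\cE_1(D_1(p,1))^{3/8}.
\end{equation}
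\end{LEM}
\begin{proof}
Both $\bW$ and its differential are bounded.
Hence the metrics $g(t)$ are uniformly equivalent, and the position and tangent plane at $p$ are Lipschitz in $t$.
As $|A|\leq\Lambda$, we obtain $u$ on the parabolic cylinder of radius $2\sigma_0$ if $\sigma_0$ is small.
The bound for $\cK$ controls $D^ju$ for $j\leq5$.
The flow equation becomes
\begin{equation}\label{graphEq}
\partial_tu+g^{ij}(Du)\,g^{kl}(Du)\,\partial_{ijkl}u=b(Du,D^2u,D^3u)
\end{equation}
with $b$ smooth.
Thus $\partial_tu$ is bounded, and by interpolation $D^ju$ is H\"older continuous in space and time for $j\leq4$.
Interior Schauder estimates for \eqref{graphEq} and its derivatives bound all derivatives of $u$ on the smaller cylinder.
For the last claim, apply the Gagliardo--Nirenberg inequality $\|\phi\|_{C^3}\leq c\,\|\phi\|_{L^2}^{3/4}\|\phi\|_{C^{15}}^{1/4}$ on $B^2_{\sigma_0}$ to the components of $A^0$.
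\end{proof}

In particular, a flow of closed surfaces can be continued as long as $\cK$ stays bounded.

\begin{LEM}\label{pointwise}
Let $f$ and $\tilde f$ both satisfy the hypotheses of Lemma \ref{graph} at $p$.
Let $\delta$ be the supremum of $|f-\tilde f|$ over $D_1(p,1)\times[0,1]$, where the ball is that of $f$.
Then at $(p,1)$,
\[
|\bW(f)-\bW(\tilde f)|\leq c(n,\Lambda)\,\delta,\qquad\big||\nabla^kA|-|\tilde\nabla^k\tilde A|\big|\leq c(n,\Lambda,k)\,\delta.
\]
\end{LEM}
\begin{proof}
Fix $\sigma=\sigma(n,\Lambda)$ much smaller than $\sigma_0$.
The left-hand sides are bounded by \eqref{interp}, so we may assume that $\delta\leq\sigma^2$.

For $t\geq1-\sigma^4$, let $S'_t$ be the part of $S_t$ over $B^2_\sigma$.
It is connected and contains $p$.
Its image under $\tilde f_t$ lies within distance $c\sigma$ of $\tilde f(p,1)$, and so stays away from the edge of the graph $\tilde f_t(\tilde S_t)$.
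Hence $S'_t\cap\tilde S_t$ is open and closed in $S'_t$, which gives $S'_t\subset\tilde S_t$.

On $S'_1$, the maps $f_1$ and $\tilde f_1$ differ by at most $\sigma^2$, and each stays within $c\sigma^2$ of its tangent plane at $p$.
The angle between these planes is therefore at most $c\sigma$.
So $\tilde f_t(\tilde S_t)$ contains the graph of a function $\tilde u(\cdot,t)$ over $B^2_{\sigma_0/2}$ in the coordinates chosen for $f$, with $|D\tilde u|\leq1$ and all derivatives bounded.
Since $S'_t\subset\tilde S_t$, we have $|u-\tilde u|\leq2\delta$ on $B^2_\sigma\times[1-\sigma^4,1]$.

By \eqref{graphEq}, $u-\tilde u$ solves a homogeneous linear parabolic system whose coefficients have bounded derivatives of all orders.
Interior estimates give $|D^j(u-\tilde u)|\leq c_j\delta$ on $B^2_{\sigma/2}\times\{1\}$.
The quantities to be compared are Lipschitz functions of the jets of $u$ and $\tilde u$, taken at two points at most $\delta$ apart.
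\end{proof}

\begin{LEM}[Compactness]\label{compact}
Let $f_j$ be flows on $\Sigma_j\times(a_j,b]$, where $a_j\to a\in[-\infty,b)$.
Assume that $\cK$ is bounded, uniformly for large $j$, on each compact subinterval of $(a,b]$, and that $D_b(p_j,R_j)\Subset\Sigma_j$ with $R_j\to\infty$.
After translations and time-independent reparametrizations, a subsequence converges locally smoothly, with base points $p_j$, to a flow of complete surfaces on $\widehat\Sigma\times(a,b]$.
If $\widehat\Sigma$ is compact, then the reparametrizations map onto $\Sigma_j$ for large $j$.
\end{LEM}
\begin{proof}
By Lemma \ref{graph}, the surfaces at time $b$ have uniformly bounded geometry on $D_b(p_j,R_j-1)$.
We apply Cheeger--Gromov compactness as in \cite{Ha}, followed by the coordinate bounds and the Arzel\`a--Ascoli theorem.
The image of a compact $\widehat\Sigma$ is open and closed in $\Sigma_j$.
\end{proof}

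\section{Energy estimates}
In this section we control distances and the local energy of a tame flow at the same time.
No smallness is assumed.

\begin{LEM}\label{evolution}
Along a flow,
\begin{align*}
\partial_t\big(|A^0|^2d\mu\big)&=\big(-|\bW|^2+\nabla_iJ_i\big)d\mu,&J_i&=\inner{\nabla_iH}{\bW}-2\inner{A^0_{ij}}{\nabla_j\bW},\\
\partial_t\big(\tfrac12|H|^2d\mu\big)&=\big(-|\bW|^2+\nabla_iJ'_i\big)d\mu,&J'_i&=\inner{\nabla_iH}{\bW}-\inner{H}{\nabla_i\bW}.
\end{align*}
\end{LEM}
\begin{proof}
For a normal velocity $V$ we have $\partial_tg=-2\inner VA$ and $\partial_t^\perp A_{ij}=\nabla^2_{ij}V-A_{ik}\inner{A_{kj}}V$.
Put $Z=\inner{A^0_{ij}}HA^0_{ij}$.
Using the Gauss equation, the two left-hand sides are
\[
\big(2\inner{A^0}{\nabla^2V}+\inner ZV\big)d\mu\qquad\text{and}\qquad\big(\inner H{\Delta V}+\inner ZV\big)d\mu.
\]
Now use the Codazzi equation in \eqref{basic} and set $V=-\bW$.
\end{proof}

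\begin{PROP}\label{local}
Given $\Lambda,e_0>0$, there exist $\tau\in(0,2^{-32}]$ and $c$, depending only on $n$, $\Lambda$ and $e_0$, with the following property.
Let $f$ be a $\Lambda$-tame flow on $U\times[0,T]$, and assume that
\[
T\leq\tau\ell^4,\qquad D_0(p,2\ell)\Subset U,\qquad\cE_0(D_0(p,\ell))\leq e_0.
\]
Define
\[
\psi=\Big(1-(t/\ell^4)^{1/32}-d_t(p,\cdot)/\ell\Big)_+,\qquad G(t)=\int\psi^3|A^0|^2\dmu.
\]
Then for all $t\leq T$ we have $D_t(p,\ell/2)\subset D_0(p,2\ell)$ and
\begin{equation}\label{localIneq}
G(t)+\int_0^t\!\!\int\psi^3|\bW|^2\dmu\,dt'-G(0)\leq c\,(t/\ell^4)^{1/32}.
\end{equation}
If $\cE_t(U)\leq e_0$ for all $t$, then the same bound holds for the absolute value of the left-hand side.
\end{PROP}
\begin{proof}
Rescale so that $\ell=1$.
Write $r=t^{1/4}$ and $R=1-t^{1/32}\in[\frac12,1]$, so that $R'=-\frac1{32}r^{1/8-4}$.
Let $h(t)$ be the $g(t)$-distance from $p$ to $\partial D_0(p,2)$.
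It is Lipschitz, and $h(0)=2$.
We work on the maximal interval $[0,t_1]$ on which
\begin{equation}\label{boot}
h\geq R+4r\qquad\text{and}\qquad G\leq e_0+1.
\end{equation}
We will show that both inequalities are strict if $\tau$ is small, so that $t_1=T$.

(i) \emph{Pointwise bounds.}
For $q\in D_t(p,R+2r)$ we have $D_t(q,2r)\Subset U$.
Put $a(q)=\cE_t(D_t(q,r))$.
Lemma \ref{graph}, applied at scale $r/2$, and volume comparison give
\[
\mu(D_t(q,r/2))\geq r^2/c,\qquad\mu(D_t(q,2r))\leq c\,r^2,\qquad|\nabla^kA^0|\leq c\,r^{-k-1}a^{3/8}\quad(k\leq3).
\]
By \eqref{basic}, derivatives of $H$ are bounded by those of $A^0$.
Since also $|A|\leq\Lambda/r$,
\begin{equation}\label{WJ}
|\bW|\leq c\,r^{-3}a^{3/8},\qquad|J|\leq c\,r^{-5}a^{3/4}.
\end{equation}

(ii) \emph{Distances.}
Let $\gamma$ be a minimizing $g(t)$-geodesic from $p$ of length at most $R+5r$.
Let $\gamma_1$ be its part on which $\psi\geq r^{1/6}$.
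As $\gamma$ is minimizing, it meets any ball of radius $r$ in a set of length at most $2r$.
By Fubini's theorem and \eqref{boot},
\[
\int_{\gamma_1}a\,ds\leq2r\int_{[\psi\geq r^{1/6}/2]}|A^0|^2\dmu\leq c\,r^{1/2}.
\]
The rest of $\gamma$ has length at most $r^{1/6}+5r$, and there we use $|\bW||A|\leq c\,r^{-4}$.
By \eqref{WJ} and H\"older's inequality,
\[
\int_\gamma|\bW||A|\,ds\leq c\,r^{-4}\big(r^{3/16}+r^{1/6}\big)\leq c\,r^{1/6-4}.
\]
By \eqref{basic}, this bounds the time derivative of the length of $\gamma$.
At a time when a distance is differentiable, its derivative equals that of the length of any geodesic that realizes it.
Since $r^{1/6-4}$ is much smaller than $|R'|$, we conclude that for small $\tau$,
\begin{equation}\label{psit}
2R'\leq\partial_t\psi\leq\tfrac12R'\qquad\text{almost everywhere on }[\psi>0].
\end{equation}
For the same reason, $(h-R-5r)'>0$ at almost every time at which $h\leq R+5r$.
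Therefore $h\geq R+5r$ on $[0,t_1]$.

(iii) \emph{Area.}
Put $F=\int\psi^2|A^0|^2\dmu$.
Lemma \ref{area} gives $\mu(D_t(p,R))\leq c(1+F)$.
For each $q\in D_t(p,R+r)$, the set $D_t(q,2r)\cap D_t(p,R)$ contains a ball of radius $r/2$.
Integrating over $q$ and using the area bounds in (i), we obtain
\[
\mu(D_t(p,R+r))\leq c\,\mu(D_t(p,R))\leq c(1+F).
\]

(iv) \emph{Energy flux.}
By Fubini's theorem, (iii), and the bound $r|A^0|\leq\Lambda$,
\[
\int\psi^2a\dmu\leq c\,r^2\int_{D_t(p,R+r)}(\psi+r)^2|A^0|^2\dmu\leq c\,r^2(1+F).
\]
Since $a^{3/4}\leq r^{-1/2}a+r^{3/2}$, it follows from \eqref{WJ} that $\int\psi^2|J|\dmu\leq c\,r^{-7/2}(1+F)$.
By Lemma \ref{evolution}, for almost every $t$,
\[
G'+\int\psi^3|\bW|^2\dmu=3\int\psi^2\,\partial_t\psi\,|A^0|^2\dmu-3\int\psi^2J_i\nabla_i\psi\dmu.
\]
By \eqref{psit}, the right-hand side is at most
\[
-\tfrac32|R'|F+c\,r^{-7/2}(1+F)\leq c\,|R'|
\]
when $\tau$ is small.
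Integration gives \eqref{localIneq}, and so $G<e_0+1$.
Thus $t_1=T$, and $h\geq\frac12$ gives the inclusion of balls.
If $\cE_t(U)\leq e_0$, then $F\leq e_0$, and the right-hand side is also at least $-c\,|R'|$.
\end{proof}

Taking $\ell=(t/\tau)^{1/4}$, we obtain the following.

\begin{CORO}\label{balls}
There is $L=L(n,\Lambda,e_0)$ such that for every $\Lambda$-tame flow on $U\times[0,t]$, the conditions $D_0(p,Lt^{1/4})\Subset U$ and $\cE_0(D_0(p,Lt^{1/4}))\leq e_0$ imply
\[
D_t(p,10\,t^{1/4})\subset D_0(p,Lt^{1/4}).
\]
\end{CORO}

\begin{CORO}[Energy identity]\label{identity}
Let $f$ be a tame flow such that $f_0$ is complete and $\cE(f_0)<\infty$.
Then
\[
\cE(f_t)+\int_0^t\!\!\int_\Sigma|\bW|^2\dmu\,dt'=\cE(f_0).
\]
\end{CORO}
\begin{proof}
For closed surfaces this is Lemma \ref{evolution}.
Otherwise let $\ell\to\infty$ in \eqref{localIneq}.
By monotone convergence, the left-hand side is at most $\cE(f_0)$.
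The last statement of Proposition \ref{local} now applies and gives equality.
\end{proof}

\section{Gap phenomena}
The threshold $E_n$ enters the existence proof only through this section.
The use of inversion and point removability follows \cite{KS04}.
For gap theorems with small tracefree energy, see \cite{KS01,BLM}.

We begin with Willmore spheres.
The quantization of their energy in higher codimension is discussed in \cite{MWW}.
We include a short proof of what we need, based on the extended solutions of Uhlenbeck \cite{Uh}.

\begin{LEM}\label{spheres}
A Willmore immersion $f:S^2\to\bR^n$ with $\cE(f)<E_n$ is a round sphere.
\end{LEM}
\begin{proof}
For $n=3$, Bryant \cite{Br} proved that $\frac14\int|H|^2\dmu\in4\pi\mathbb Z$, and so $\cE\in8\pi\mathbb Z$.
It remains to show that $\cE\in4\pi\mathbb Z$ for all $n$.

The mean curvature spheres of $f$ define a Lorentzian subbundle $V$ of rank $4$ in $S^2\times\bR^{n+1,1}$.
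Write $d=\mathcal D+\cN$, where $\mathcal D$ preserves $V$ and $V^\perp$, and the one-form $\cN$ exchanges them.
The bundle $V^\perp$ is isometric to the normal bundle, and $\cN$ acts on it by $-A^0$ modulo the null line of $f$.
Thus $\tr(\cN\wedge*\cN)=-2|A^0|^2d\mu$.
The Willmore equation says that the metric connections
\[
d+\omega_s,\qquad\omega_s=(\cos s-1)\,\cN+\sin s\,{*\cN},
\]
are all flat; see \cite{BQ}.
Solving $\Phi_s^{-1}d\Phi_s=\omega_s$ with $\Phi_s=I$ at a fixed point, we obtain a map $\Phi:S^1\times S^2\to SO(n+1,1)$.

Write $\Phi^{-1}d\Phi=\omega+\xi\,ds$.
Then $d\omega=-\omega\wedge\omega$ and $\partial_s\omega=d\xi+[\omega,\xi]$ on $S^2$.
By Stokes' theorem,
\[
\int_{S^2}\tr(\xi\,\omega\wedge\omega)=\int_{S^2}\tr(\omega\wedge\partial_s\omega)=-2(1-\cos s)\,\cE(f).
\]
Consequently,
\[
\frac1{24\pi^2}\int_{S^1\times S^2}\tr(\Phi^{-1}d\Phi)^3=\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_{S^2}\tr(\xi\,\omega\wedge\omega)\,ds=-\frac{\cE(f)}{2\pi}.
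\]
Up to sign, the left-hand side is the first Pontryagin number of the real vector bundle with clutching map $\Phi$ on the suspension of $S^1\times S^2$.
This integer is even, because $p_1\equiv w_2^2$ modulo $2$ and cup products vanish on a suspension.
\end{proof}

\begin{THM}[Gap theorem]\label{gap}
Let $f:\Sigma\to\bR^n$ be complete, with $\cE(f)<E_n$.
Then either $\Sigma$ is diffeomorphic to $S^2$, or it is diffeomorphic to $\bR^2$ and $\mathcal W(f)=\cE(f)$.
If also $\bW(f)=0$, then $f$ is a round sphere or a plane.
\end{THM}
\begin{proof}
If $\Sigma$ is non-compact, then Lemma \ref{area} with $R\to\infty$ shows that $A\in L^2$.
We recall the structure of such surfaces from \cite[Section 4]{MS}, applied to the orientation cover if necessary.
The immersion is proper, and $\Sigma$ is conformally a closed surface with finitely many punctures.
Each end has an integer multiplicity $m_i\geq1$, with $|f|\simeq|z|^{m_i}$ and $|df|\simeq|z|^{m_i-1}$ in a conformal coordinate $z\to\infty$.
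The density at infinity is $m=\sum m_i$, and $\int K\dmu=2\pi(\chi-m)$, where $\chi=\chi(\Sigma)$.
For closed surfaces we put $m=0$.
In both cases,
\[
\cE(f)=\frac12\int|H|^2\dmu+4\pi(m-\chi),\qquad\frac12\int|H|^2\dmu\geq8\pi\big(\#f^{-1}(y)-m\big)
\]
for all $y\in\bR^n$.
The second formula is the Li--Yau inequality, which follows from Simon's monotonicity formula \cite{Si}.
Note that a properly immersed non-orientable surface in $\bR^3$ has a double point.

Suppose that $\Sigma$ is closed.
If $\chi\leq0$, then $\cE\geq8\pi$.
If $\chi=1$, then $\cE\geq4\pi$, and $\cE\geq12\pi$ when $n=3$.
So $\Sigma$ is a sphere, and Lemma \ref{spheres} applies if $\bW=0$.

Suppose that $\Sigma$ is non-compact, so that $m\geq1\geq\chi$.
Then $m=\chi=1$, unless $n=3$ and $(m,\chi)$ is $(2,1)$ or $(1,0)$.
In the first case $\Sigma$ is orientable and $\int K\dmu=-2\pi$.
This contradicts White's theorem \cite{Wh} that $\int K\dmu\in4\pi\mathbb Z$ for complete oriented surfaces in $\bR^3$ with $A\in L^2$.
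In the second case $\Sigma$ is a M\"obius strip, and a double point gives $\cE\geq12\pi$.
Hence $m=\chi=1$ and $\int K\dmu=0$.

Now let $\bW=0$ as well.
We may assume that $0\notin f(\Sigma)$, and we put $\hat f=f/|f|^2$.
This is a conformal Willmore immersion of a once-punctured sphere.
In the coordinate $1/z$, it is continuous at the puncture, has order one there, and satisfies $|d\hat f|\simeq1$.
Its second fundamental form is in $L^2$, since $|f^\perp|^2/|f|^4$ is integrable by the monotonicity formula.
By \cite{BR}, such a map is smooth across the puncture if the residue of the Willmore equation in divergence form vanishes.
The residue is a flux through a circle around the only puncture, so it vanishes by Stokes' theorem.
As $\cE(\hat f)=\cE(f)$, Lemma \ref{spheres} gives $A^0=0$.
\end{proof}

\begin{PROP}\label{liouville}
For every $e_0<E_n$ there is $\Lambda_0=\Lambda_0(n,e_0)\geq1$ with the following property.
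A flow of complete non-compact surfaces on $[0,T]$, with $\cK$ bounded and $\cE(f_0)\leq e_0$, is $\Lambda_0$-tame.
\end{PROP}
\begin{proof}
Otherwise there are such flows with $N_j=\sup t^{1/4}\cK\to\infty$.
Choose $(p_j,t_j)$ so that $Q_j=\cK(p_j,t_j)$ satisfies $t_j^{1/4}Q_j\geq N_j/2$.
Then $\cK\leq3Q_j$ for $t\in[t_j/2,t_j]$.
We rescale by $Q_j$ and apply Lemma \ref{compact}.
The limit is a flow of complete non-compact surfaces on $(-\infty,0]$, with $\cK\leq3$ and with $\cK=1$ at some point at time $0$.
By Corollary \ref{identity}, it satisfies
\[
\cE(f_t)\leq e_0\quad\text{for all }t,\qquad\int_{-\infty}^0\int|\bW|^2\dmu\,dt\leq e_0.
\]
No time slice is flat, since all later slices would then have $\cE=0$ and be planes.

So we can choose a point with time at most $-j$ at which $\cK$ is positive and at least half of its supremum over all times $t\leq-j$.
We rescale so that $\cK=1$ at this point, and take another limit as $j\to\infty$.
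The integral $\int_{-\infty}^{-j}\int|\bW|^2\dmu\,dt$ is scale-invariant and tends to $0$.
Hence the new limit is a complete, non-compact Willmore surface with $\cE\leq e_0$ that is not a plane.
This contradicts Theorem \ref{gap}.
\end{proof}

\section{A priori estimates and existence time}
We first localize Proposition \ref{liouville}.
The point of the next statement is that its conclusion does not involve $\Lambda$.

\begin{PROP}\label{improve}
If $e_0<E_n$, then the constant $L(n,\Lambda,e_0)$ of Corollary \ref{balls} can be chosen so that, under the hypotheses of that corollary,
\[
\cK(p,t)\leq2\Lambda_0\,t^{-1/4}.
\]
\end{PROP}
\begin{proof}
Otherwise there are counterexamples with $t=1$ and $L_j\to\infty$.
Apply Proposition \ref{local} with $\ell=L_j/2$.
For all $t\leq1$ and $R>0$, it gives
\[
D_t(p_j,L_j/4)\Subset U_j\qquad\text{and}\qquad\limsup_{j\to\infty}\cE_t(D_t(p_j,R))\leq e_0.
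\]
Lemma \ref{compact} yields a flow of complete non-compact surfaces on $(0,1]$ with $\cK\leq\Lambda t^{-1/4}$, $\cE\leq e_0$ and $\cK(p,1)\geq2\Lambda_0$.
Proposition \ref{liouville}, applied on $[s,1]$ with $s\to0$, gives $\cK(p,1)\leq\Lambda_0$, a contradiction.
\end{proof}

Next we solve the equation on a piece of bounded geometry.
The conformal change in the proof is adapted from \cite{Ho}.
It plays the role of the weighted equation in \cite{Li}.

\begin{LEM}\label{short}
Let $f_0:U\to\bR^n$ be an immersion and $\Omega\subset U$ an open set, with $s$-neighborhood $N_s$.
Assume that $N_4\Subset U$ and that $|\nabla^kA|\leq C_k$ on $N_4$ for all $k$.
Then there is a flow on $\Omega\times[0,\tau_1]$ that starts at $f_0$ and has $\cK\leq\Lambda_1$.
Here $\tau_1\in(0,1]$ and $\Lambda_1$ depend only on $n$ and the $C_k$.
\end{LEM}
\begin{proof}
We call a bound uniform if it depends only on $n$ and the $C_k$.
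Local graph charts give cutoff functions $\chi\in C_c^\infty(N_2)$ and $\zeta\in C^\infty_c(N_3)$ with values in $[0,1]$ and uniformly bounded derivatives, such that $\chi=1$ on $N_1$ and $\zeta=1$ on $N_2$.
By doubling a compact subsurface, we embed $(N_4,g)$ isometrically into a closed Riemannian surface $(M,\bar g)$.
Put
\[
\eta=\eps+(1-\eps)\zeta,\qquad\hat g=\eta^{-2}\bar g.
\]
For each $q\in M$, the metric $\eta(q)^{-2}\bar g$ has uniformly bounded geometry near $q$, up to any fixed order, once $\eps$ is small.
For $q\in N_3$ this holds because $\eta\leq1$, and elsewhere because $\eta=\eps$.
The derivatives of $\eta/\eta(q)$ in this metric are uniformly bounded.
Hence $\hat g$ has uniformly bounded geometry up to that order, and $\hat g=g$ on $N_2$.

For an immersion $f$, with metric $g_f$ and tangential projection $\top$, let
\[
\mathcal F(f)=\bW(f)+\big(g_f^{ij}g_f^{kl}\hat\nabla^4_{ijkl}f\big)^\top.
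\]
Its fourth-order part is $g_f^{ij}g_f^{kl}\hat\nabla^4_{ijkl}f$.
For $u:M\times[0,\tau_1]\to\bR^n$, consider
\[
\partial_tu+\hat\Delta^2u=\chi\big(\hat\Delta^2u-\mathcal F(f_0+u)\big),\qquad u|_{t=0}=0.
\]
The right-hand side has the form $a(\cdot,\hat\nabla u)*\hat\nabla^4u+b(\cdot,\hat\nabla u,\hat\nabla^2u,\hat\nabla^3u)$.
Here $a(\cdot,0)=0$, and $a$ and $b$ are smooth with uniform local bounds for $|\hat\nabla u|\leq\frac12$.

Let $X$ be the space of maps in $C^{4+\alpha,1+\alpha/4}$ that vanish at $t=0$.
By Schauder theory, $\partial_t+\hat\Delta^2:X\to C^{\alpha,\alpha/4}$ has a uniformly bounded inverse.
For $1\leq j\leq3$, the $C^{\alpha,\alpha/4}$ norm of $\hat\nabla^ju$ is at most $c\,\|u\|_X$ times a positive power of $\tau_1$.
The contraction principle therefore gives a solution for a uniform time $\tau_1$.
Differentiating the equation shows that it is smooth up to $t=0$, with a uniform $C^5$ bound on $N_1$.

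On $N_1$, the map $f_0+u$ solves the flow equation up to a uniformly bounded tangential velocity.
We remove this velocity by integrating it.
After decreasing $\tau_1$, the integral curves that start in $\Omega$ stay in $N_1$.
\end{proof}

In the rest of this section, $\Omega_s=D_0(o,s)$ for a fixed point $o\in\Sigma$.
The following estimate gives both regularity at $t=0$ and uniqueness.

\begin{PROP}\label{compare}
Let $f_0$ be complete and non-compact, and assume \eqref{hyp} with some $e_0<\infty$.
Let $f$ and $\tilde f$ be $\Lambda$-tame flows on $\Omega_s\times[0,T]$ that start at $f_0$, where $LT^{1/4}\leq\varrho$ and $L$ is as in Corollary \ref{balls}.
Then for all integers $N\geq N_0(n,\Lambda)$ and all $d>0$,
\[
|f-\tilde f|\leq c(n,\Lambda,e_0,N)\,t^Nd^{1-4N}\qquad\text{on }\Omega_{s-d}\times[0,T].
\]
\end{PROP}
\begin{proof}
After decreasing $s$ by an arbitrarily small amount, both flows are smooth on the compact set $\overline{\Omega_s}\times[0,T]$.
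Let $m(d,t)$ be the supremum of $|f-\tilde f|$ on $\Omega_{s-d}\times[0,t]$, with $m=0$ for $d\geq s$.
The equation determines all time derivatives at $t=0$, so $f-\tilde f$ vanishes there to infinite order.
Therefore
\[
S=\sup_{d>0,\ 0<t\leq T}d^{4N-1}t^{-N}m(d,t)<\infty.
\]
Both speeds are at most $c\,t^{-3/4}$, so $m\leq c\,t^{1/4}$.
If $Lt^{1/4}\geq d/(4N)$, the quantity under the supremum is thus at most $c\,(4NL)^{4N-1}$.

Suppose instead that $Lt^{1/4}<d/(4N)$, and put $d'=d-d/(4N)$.
For $q\in\Omega_{s-d}$ and $t'\leq t$, Corollary \ref{balls} gives $D_{t'}(q,t'^{1/4})\subset\Omega_{s-d'}$ for both flows.
Lemma \ref{pointwise}, applied at scale $t'^{1/4}/2$, yields
\[
|\partial_t(f-\tilde f)|(q,t')\leq\frac{c_2}{t'}\,m(d',t')\leq3c_2S\,t'^{N-1}d^{1-4N},
\]
where $c_2=c_2(n,\Lambda)$ and we used $(1-\frac1{4N})^{1-4N}<3$.
Integration gives $d^{4N-1}t^{-N}m(d,t)\leq3c_2S/N$.
For $N\geq6c_2$, we conclude that $S\leq c\,(4NL)^{4N-1}$.
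\end{proof}

\begin{THM}[Existence and lifespan]\label{existence}
Let $f_0:\Sigma\to\bR^n$ be a smooth, complete immersion that satisfies \eqref{hyp} with $e_0<E_n$.
Then \eqref{pde} has a smooth solution on $\Sigma\times[0,c_1^{-1}\varrho^4]$, where $c_1=c_1(n,e_0)$.
If $\Sigma$ is non-compact, then every $f_t$ is complete and \eqref{estimates} holds.
\end{THM}
\begin{proof}
We write $L(\Lambda)$ for the constant of Proposition \ref{improve}.
In (i)--(iii), $\Sigma$ is non-compact.

(i) \emph{One extension step.}
We claim that there are $L_*$ and $\tau_1$, depending only on $n$ and $e_0$, with the following property.
If $r=t^{1/4}\leq\varrho/L_*$, then a $2\Lambda_0$-tame flow on $\Omega_s\times[0,t]$ that starts at $f_0$ can be continued as a $2\Lambda_0$-tame flow on $\Omega_{s-L_*r}\times[0,(1+\tau_1)t]$.

Let $L_1=L(2\Lambda_0)$ and $\Omega=\Omega_{s-2L_1r}$.
By Corollary \ref{balls}, the $10r$-neighborhood of $\Omega$ with respect to $g(t)$ is relatively compact in $\Omega_s$.
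By Lemma \ref{graph}, $|\nabla^kA|\leq C_k(n,e_0)\,r^{-k-1}$ on its $4r$-neighborhood at time $t$.
Lemma \ref{short}, applied at scale $r$, continues the flow on $\Omega$ until time $(1+\tau_1)t$, with $\cK\leq\Lambda_1/r$.
The two pieces join smoothly, because the equation expresses time derivatives through space derivatives.

The joined flow is $\Lambda_2$-tame, where $\Lambda_2=2\max(\Lambda_0,\Lambda_1)$.
Put $L_*=2L_1+3L(\Lambda_2)$.
Proposition \ref{improve} applies at every point of $\Omega_{s-L_*r}$ and restores the constant $2\Lambda_0$.

(ii) \emph{Iteration.}
Fix $s$.
Lemma \ref{short} gives a flow on $\Omega_s\times[0,t_0]$ with $\cK$ bounded, and this flow is $2\Lambda_0$-tame if $t_0=t_0(s,f_0)$ is small.
We apply (i) at the times $(1+\tau_1)^kt_0$ until we pass $T=(\varrho/L_*)^4$.
The total loss of radius is at most
\[
\frac{\varrho}{1-(1+\tau_1)^{-1/4}},
\]
which depends on neither $s$ nor $t_0$.
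So for each $j\in\mathbb N$ there is a $2\Lambda_0$-tame flow $f^j$ on $\Omega_j\times[0,T]$ that starts at $f_0$.

(iii) \emph{Passage to the limit.}
Fix $i$.
For $j\geq i+2$ and all large $N$, Proposition \ref{compare} gives $|f^j-f^{i+2}|\leq c_Nt^N$ on $\Omega_{i+1}$.
If $L_1t^{1/4}\leq1$, then Corollary \ref{balls} and Lemma \ref{pointwise} show that the values of $|\nabla^kA|$ for these two flows differ by at most $c\,t^{N-(k+2)/4}$ on $\Omega_i$.
For later times we use Corollary \ref{balls} and Lemma \ref{graph}.
Hence each $\nabla^kA$ of $f^j$ is bounded on $\Omega_i\times[0,T]$, uniformly for large $j$.

By the coordinate bounds, a subsequence converges locally smoothly to a $2\Lambda_0$-tame solution on $\Sigma\times[0,T]$.
By Corollary \ref{balls}, all balls $D_t(p,t^{1/4})$ are relatively compact, so $f_t$ is complete.
Lemma \ref{graph} and integration of the speed give \eqref{estimates}.

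(iv) \emph{Closed surfaces.}
Consider the maximal solution.
Suppose first that no ball $D_0(p,\varrho)$ equals $\Sigma$, so that each of them is non-compact.
The flow is $3\Lambda_0$-tame for a short time.
Proposition \ref{improve}, with $U=D_0(p,\varrho)$, improves this constant to $2\Lambda_0$ as long as $L(3\Lambda_0)t^{1/4}<\varrho$.
By continuity, the flow exists throughout this interval.

Otherwise $\cE(f_0)\leq e_0$, and we claim that the flow exists for all time.
If not, choose $(p_j,t_j)$ at which $\cK$ attains its maximum over $\Sigma\times[0,t_j]$, with $\cK(p_j,t_j)\to\infty$.
We rescale there and apply Lemma \ref{compact}.
Since $\iint|\bW|^2\dmu\,dt<\infty$, the limit is a non-flat Willmore surface with $\cE\leq e_0$.
By Theorem \ref{gap} it is a round sphere, and hence $\cE(f_{t_j})\to0$.
But a closed surface with $\cE$ sufficiently small flows for all time \cite[Theorem 5.1]{KS01}, a contradiction.
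\end{proof}

\begin{CORO}\label{Lp}
If $f_0$ is complete and $A^0\in L^p(\Sigma)$ for some $2\leq p\leq\infty$, then \eqref{pde} has a tame solution for a positive time.
\end{CORO}
\begin{proof}
We may assume that $\Sigma$ is non-compact.
Let $E$ be the energy $\cE_0$ of a ball of radius $\varrho$.
For $p>2$, H\"older's inequality and Lemma \ref{area} give $E\leq c\,\|A^0\|_p^2\,\varrho^{2-4/p}(1+E)$.
So $E\leq1$ for all balls if $\varrho$ is small.
For $p=2$ the same is true, because the energy outside a large compact set is small.
\end{proof}

\section{Uniqueness and convergence}
We now apply the estimates of the previous sections on balls whose radius tends to infinity.

\begin{THM}[Uniqueness]\label{uniqueness}
Let $f_0$ be a smooth immersion that is either proper, or complete and satisfies \eqref{hyp} for some $\varrho>0$ and $e_0<\infty$.
Then any two tame solutions of \eqref{pde} on $\Sigma\times[0,T]$ coincide.
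\end{THM}
\begin{proof}
For closed surfaces this is classical, so let $\Sigma$ be non-compact.
Assume \eqref{hyp}.
Proposition \ref{compare}, with $s=2d\to\infty$, shows that the solutions agree up to a time $t_1>0$.
They are complete at that time by Corollary \ref{balls}.
On $[t_1,T]$ both have bounded $\cK$.
Hence they stay complete, and the energy of unit balls is uniformly bounded by volume comparison.
We can therefore repeat the argument in time steps of fixed length.

Now let $f_0$ be proper.
Since $|f_t-f_0|\leq c\,t^{1/4}$, there is $L$ such that both solutions satisfy
\[
D_t(q,t^{1/4})\subset f_0^{-1}\big(B_{Lt^{1/4}}(f_0(q))\big).
\]
The proof of Proposition \ref{compare} then applies with $\Omega_s=f_0^{-1}(B_s(0))$, and with this inclusion in place of Corollary \ref{balls}.
\end{proof}

\begin{THM}[Convergence to a plane]\label{convergence}
Let $f_0$ be complete, connected and non-compact, with $\cE(f_0)\leq E_n$.
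In the case of equality, assume that $\bW(f_0)\not\equiv0$.
Then the flow exists for all time.
As $t\to\infty$, we have $\mathcal W(f_t)\to0$ and $t^{(k+1)/4}\|\nabla^kA\|_\infty\to0$ for all $k\geq0$.
\end{THM}
\begin{proof}
By Corollaries \ref{Lp} and \ref{identity}, the energy is below $E_n$ after a short time.
So we may assume that $\cE(f_0)<E_n$.
Then \eqref{hyp} holds for every $\varrho$, and Theorems \ref{existence} and \ref{uniqueness} give a solution on $[0,\infty)$ that satisfies \eqref{estimates}.

Let $t_j\to\infty$ and $p_j\in\Sigma$.
We rescale so that $t_j$ becomes $1$, and apply Lemma \ref{compact} on $(\frac12,1]$.
By Corollary \ref{identity}, the limit is a non-compact Willmore surface with $\cE<E_n$, and hence a plane.
This proves the decay of $\nabla^kA$.

Next, apply the last statement of Proposition \ref{local} at a fixed point $p$, with $\ell=Mt^{1/4}$ and $M$ large.
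It gives
\[
G(t)+\int_0^\infty\!\!\int_\Sigma|\bW|^2\dmu\,dt'\geq G(0)-c\,M^{-1/8}.
\]
As $t\to\infty$ we have $G(0)\to\cE(f_0)$, while $G(t)\leq c\,\ell^2\|A\|_\infty^2\to0$ by Lemma \ref{area}.
Letting $M\to\infty$ and using Corollary \ref{identity}, we find that $\cE(f_t)\to0$.
Finally, $\mathcal W(f_t)=\cE(f_t)$ by Theorem \ref{gap}.
\end{proof}

\section{Optimality of the threshold}
In this section we perturb a very thin catenoid or complex parabola far from its center.
The perturbation follows the biharmonic heat equation to first order.
Since the kernel of that equation changes sign, the perturbation can be chosen to close the neck.

\begin{THM}\label{sharp}
For every $n\geq3$ and $\delta>0$ there is a closed embedded surface in $\bR^n$ with $\sup_y\int_{\Sigma\cap B_1(y)}|A|^2\dmu<E_n$ whose Willmore flow becomes singular by time $\delta$.
Hence there is a complete, properly embedded, disconnected surface with $\int_{\Sigma\cap B_1(y)}|A|^2\dmu<E_n$ for all $y$, for which \eqref{pde} has no smooth solution on any time interval.
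\end{THM}

The second statement follows by placing examples with $\delta\to0$ far apart.
For the first, it suffices to treat $n=3$ and $n=4$.
By scaling, we may fix $\varrho\geq1$, replace $B_1$ by $B_\varrho$, and take $\delta=1$.
Below, $\eps\to0$ and $R=\eps^{-2}$.
Constants may depend on $\varrho$ but not on $\eps$.

\subsection{The initial surfaces}
Let $k_m$ be the kernel of $\exp(-\Delta^2)$ on $\bR^m$.
It is radial, analytic and rapidly decreasing, and $\int k_m|y|^{2j}\,dy=0$ for odd $j$.
Hence it takes negative values arbitrarily far out, since otherwise these moments would be positive for large $j$.
In particular, $k_1'$ takes positive values arbitrarily far to the right.
So we can choose $v_0\in C_c^\infty(4\varrho,\infty)$ with $v_0\geq0$ and
\begin{equation}\label{sign}
\int_0^\infty k_2(x)\,v_0(x)\,x\,dx<0\quad(n=3),\qquad\int_0^\infty k_1'(a)\,v_0(a)\,a^{1/2}\,da>0\quad(n=4).
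\end{equation}

For $n=3$, let $x$ be the distance to the $z$-axis.
We rotate the profile
\[
z=\pm\big(\eps^2\arcosh(x/\eps^2)+\eps v_0(x)\big),\qquad\eps^2\leq x\leq4R,
\]
about this axis, after joining its ends by an arc in $[x\geq4R]$ that is symmetric in $z$.
The result is a torus.

For $n=4$, we use the surface $(ae^{2i\phi},be^{i\phi})\in\mathbb C^2$ with profile
\[
b=\eps^2\sqrt a+\eps v_0(a),\qquad0\leq a\leq4R.
\]
We continue the profile by an arc in $[a\geq4R,\ b\geq0]$ that ends on the $a$-axis and joins its mirror image smoothly there.
The result is a projective plane.
In this case we put $x=(4a^2+b^2)^{1/2}$.
Thus $x$ is always the length of the vector field that generates the circle action.

We choose the closing arcs with length at most $cR$ and curvature at most $c/R$, and so that the surfaces are smooth and embedded.
The surfaces then lie in $B_{cR}(0)$, and
\begin{equation}\label{initial}
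\int_\Sigma|A|^2\dmu\leq c,\qquad\int_{[x\leq2R]}|H|^2\dmu\leq c\,\eps^2.
\end{equation}
A ball of radius $\varrho$ that meets $[x\leq\varrho]$ contains only a bounded piece of the catenoid or parabola.
The integral of $|A|^2$ over such balls is therefore bounded by a number less than $E_n$.
Over all other balls it tends to $0$ with $\eps$.

It remains to show that for small $\eps$ the flow does not exist on $[0,1]$.
We assume that it does, along a sequence $\eps\to0$.
By uniqueness, the flow preserves the circle action and the reflection, which is $z\mapsto-z$ or complex conjugation.

\subsection{Estimates for the profile}
We parametrize the profile by $\sigma$, where $x\,d\sigma$ is arc length, so that $d\mu=x^2d\sigma\,d\phi$.
Let $\theta$ be its tangent angle.
By symmetry, the mean curvature vector and $\bW$ are multiples of the normal $(-\sin\theta,\cos\theta)$ of the profile.
We denote the factors by $H$ and $W$.
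The definition of $\bW$ becomes
\begin{equation}\label{ode}
H_{\sigma\sigma}+qH=x^2W,
\end{equation}
where $q$ is given in \eqref{ode3} and \eqref{ode4} below.
In both cases $|q|\leq c(1+x^2H^2)$ and $|(\log x)_\sigma|\leq2$.
Let $\omega(t)$ be the norm of $W$ in $L^2([x\leq R],d\mu)$.

\begin{LEM}\label{profile}
For all $t\leq1$ the profile reaches $x=R$, and
\begin{gather}
\int_{[x\leq R]}H^2\dmu+\int_0^1\omega^2\,dt\leq c\,\eps^2,\label{small}\\
x|H|\leq c\,(\eps+x^2\omega)\qquad\text{where }x\leq R/10.\label{xH}
\end{gather}
\end{LEM}
\begin{proof}
The integral of $|A|^2$ stays bounded along the flow.
A ball of radius $\kappa R$ centered in $[x\geq R/2]$ has at least $1/(c\kappa)$ disjoint images under the circle action.
So the integral of $|A|^2$ over it is at most $c\kappa$.
We fix $\kappa$ so small that the interior estimates \cite[Theorem 3.5]{KS01} apply.
On the concentric ball of half the radius, they give
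\[
\|\nabla^kA\|_2\leq c_k\,t^{-k/4},\qquad\|\nabla^kA\|_\infty\leq c_k\,t^{-(k+1)/4}.
\]
Points in $[x\geq R/2]$ thus have speed at most $c\,t^{-3/4}$ and move a bounded distance.
So the profile still reaches $x=R$, and the part of the surface in $[R\leq x\leq2R]$ is covered by a bounded number of the smaller balls.

Let $\eta(x)$ equal $1$ for $x\leq R$ and $0$ for $x\geq2R$, with $0\leq\eta\leq1$ and $|\eta'|\leq2/R$.
By Lemma \ref{evolution},
\[
\frac d{dt}\int\frac12\eta H^2\dmu+\int\eta W^2\dmu\leq\frac cR\int_{[R\leq x\leq2R]}\big(|W|H^2+|J'|\big)\dmu\leq\frac cR\,t^{-3/4}.
\]
Together with \eqref{initial}, this proves \eqref{small}.

On the interval $[\sigma,\sigma+1]$, the function $x$ varies by a bounded factor and $\int|q|\,d\sigma\leq c$.
We insert \eqref{ode} into the elementary inequality $\|H\|_\infty\leq\delta'\|H_{\sigma\sigma}\|_1+c(\delta')\|H\|_2$ on this interval, with $\delta'$ small.
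This gives \eqref{xH}.
\end{proof}

\subsection{The case $n=3$}
Let $(\lambda(t),0)$ be the waist of the neck, and put $\sigma=0$ there.
The reflection gives $\theta(0)=\pi/2$ and $H_\sigma(0)=0$.
We follow the upper half of the profile until it first reaches $x=R$.
It satisfies
\begin{equation}\label{ode3}
x_\sigma=x\cos\theta,\quad z_\sigma=x\sin\theta,\quad\theta_\sigma=xH-\sin\theta,\quad q=\tfrac12(xH-2\sin\theta)^2.
\end{equation}

(i) \emph{The neck stays thin.}
We first consider a time interval $[0,t_1]$ on which $\lambda\leq\frac14$.
The catenoid has tangent angle $\theta_0$, where $\sin\theta_0=\sech\sigma$ and $\cos\theta_0=\tanh\sigma$.
The difference $w=\theta-\theta_0$ satisfies $w_\sigma=xH-\kappa w$ with $\kappa\geq\tanh\sigma-|w|$.
As long as $|w|\leq\frac14$, it follows from \eqref{small} that
\begin{equation}\label{w}
|w(\sigma)|\leq2\int_0^\sigma e^{-(\sigma-\sigma')/2}\,x|H|\,d\sigma'\leq c\,\eps.
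\end{equation}
By continuity, this holds on the whole arc.
Thus $\cos\theta\geq\tanh\sigma-\frac14$, and
\begin{equation}\label{growth}
x(\sigma')\leq2e^{-(\sigma-\sigma')/2}x(\sigma)\qquad\text{for }\sigma'\leq\sigma.
\end{equation}
Over $3\lambda\leq x\leq R$, the arc is a graph $z=u(x,t)$ with $\cos\theta\geq\frac12$, so $|u_t|\leq2|W|$.
Since $(x\sin\theta)_\sigma=x^2H\cos\theta$, we obtain from \eqref{small} and \eqref{growth} that
\begin{equation}\label{height}
|x\sin\theta-\lambda|\leq c\,\eps x,\qquad|z-\lambda\sigma|\leq c\,\eps x.
\end{equation}
Also $\log(x/\lambda)\leq\sigma\leq2\log(2x/\lambda)$.
The bounds for $u_t$ and $\omega$ give $\|u(\cdot,t)\|_{L^2(1,2)}\leq c\,\eps$.
Then \eqref{height} gives
\[
\lambda\log(1/\lambda)\leq c\,\eps.
\]
Hence $\lambda$ never reaches $\frac14$, and $\lambda=o(\eps)$ uniformly on $[0,1]$.

(ii) \emph{A bound for $H$ that is uniform across the neck.}
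We claim that at any time at which $\eps+\omega$ is sufficiently small,
\begin{equation}\label{supH}
|H|\leq c\,(\eps+\omega)\qquad\text{on the part of the arc where }x\leq1.
\end{equation}
For $S\geq3$ with $x(S)\leq1$, let $M(S)=x(S)\max_{[0,S]}|H|$.
Put $q_0=2\sech^2\sigma$.
By \eqref{xH}, \eqref{w} and \eqref{growth}, on $[0,S]$ we have
\[
|q-q_0|\leq c\,(x|H|+|w|)\leq c\,M(S)\,e^{-(S-\sigma)/2}.
\]
Hence $P=H_{\sigma\sigma}+q_0H=x^2W+(q_0-q)H$ satisfies
\[
I:=\int_0^S(1+S-\sigma)\,|P|\,d\sigma\leq c\,x(S)\,\omega+c\,M(S)^2/x(S).
\]
The homogeneous equation has the solutions $\tanh\sigma$ and $j=1-\sigma\tanh\sigma$.
As $H_\sigma(0)=0$, variation of constants gives
\[
H(\sigma)=H(0)j(\sigma)+\int_0^\sigma\big(\tanh\sigma-\tanh\sigma'+(\sigma-\sigma')\tanh\sigma\tanh\sigma'\big)P(\sigma')\,d\sigma'.
\]
The integral is at most $I$ in absolute value, and $|j|\leq|j(S)|$ on $[0,S]$.
So $\max_{[0,S]}|H|\leq|H(S)|+2I$.
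With \eqref{xH}, we get
\[
M(S)\leq c\,(\eps+\omega)+c\,M(S)^2.
\]
By \eqref{xH} again, $M(3)\leq c\,(\eps+\omega)$.
Since $M$ is continuous, \eqref{supH} follows.

(iii) \emph{The linear limit.}
We regard $u$ as a radial function on $\bR^2$.
On compact subsets of $\bR^2\setminus\{0\}$, the functions $u/\eps$ are bounded and uniformly Lipschitz by \eqref{height}.
Their time derivatives are bounded in $L^2$ by \eqref{small}.
So a subsequence converges locally uniformly on $(\bR^2\setminus\{0\})\times[0,1]$ to a function $v$ with
\[
v(\cdot,0)=v_0,\qquad v_t\in L^2(\bR^2\times(0,1)),\qquad-c\,x\leq v\leq c\,(1+x).
\]
Since $H=\operatorname{div}(Du/\sqrt{1+|Du|^2})$, for every $t$ the functions $H/\eps$ converge weakly in $L^2_{\rm loc}(\bR^2\setminus\{0\})$ to $h=\Delta v$, and $\|h\|_2\leq c$.

For a radial test function $\varphi$ supported away from the origin, \eqref{ode} gives
\[
\iint u_t\,\varphi\,x\,dx\,dt=-\iint H\,(\varphi_{\sigma\sigma}+q\varphi)\,d\sigma\,dt.
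\]
On its support, $\varphi_{\sigma\sigma}\to(x\partial_x)^2\varphi$ in $L^2$ and $q\to0$ in $L^1$, uniformly in $t$.
Moreover, $H/\eps$ is bounded there in $L^2_tL^\infty_x$ by \eqref{xH}.
Therefore $v_t=-\Delta h$ away from the origin.

By \eqref{small} and Fatou's lemma, $\liminf\omega(t)/\eps<\infty$ for almost every $t$.
For such $t$, \eqref{supH} shows that $h(\cdot,t)$ is bounded near the origin.
So is $v(\cdot,t)$.
A point is removable for bounded solutions of Poisson's equation with right-hand side in $L^2$.
Hence $v_t+\Delta^2v=0$ on all of $\bR^2\times(0,1)$.
Since $v\in H^1(0,1;L^2)$, the Fourier transform gives $v(\cdot,1)=k_2*v_0$.
By \eqref{sign}, this is negative at the origin, which contradicts $v\geq-c\,x$.

\subsection{The case $n=4$}
We follow the profile from the origin, where $\sigma=-\infty$, until it first reaches $x=R$.
Write $(2a,b)=x(\cos\beta,\sin\beta)$ and $\alpha=\theta-\beta$.
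At the origin, $\theta=\beta=\pi/2$.
Differentiating the parametrization gives
\begin{equation}\label{ode4}
\begin{gathered}
\alpha_\sigma=xH-3\sin\alpha,\qquad\beta_\sigma=\sin\alpha-\sin\beta\cos\theta,\qquad(\log x)_\sigma=\cos\alpha+\cos\beta\cos\theta,\\
q=\tfrac12\big(xH-4\cos\beta\sin\theta+2\sin\beta\cos\theta\big)^2-\big(2\sin\beta\sin\theta+\cos\beta\cos\theta\big)^2.
\end{gathered}
\end{equation}
The last term of $q$ comes from the normal connection.
We use the same three steps.

(i) By \eqref{small} and the first equation, $|\alpha|\leq c\,\eps$.
So $(\log x)_\sigma\geq\frac12$ and $\beta_\sigma=-\sin\beta\cos\beta+O(\eps)$.
In particular, $\beta\geq-c\,\eps$.

As long as $|\beta|\leq\frac1{10}$ at $x=1$, the same bound holds for $1\leq x\leq R$.
The profile is then a graph $b=u(a,t)$ there, with $|u_t|\leq2|W|$.
Thus $\|u(\cdot,t)\|_{L^2(1,2)}\leq c\,\eps$, and $|\beta|\leq c\,\eps$ at some point with $1\leq a\leq2$.
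By Gronwall's lemma, $\beta=O(\eps)$ on every compact range of $x>0$.
This closes a continuity argument in $t$.
So for all $t\leq1$, the profile is a graph over compact subsets of $(0,\infty)$, and $u$ and $u_a$ are $O(\eps)$ there.

(ii) If $\alpha=0$ and $H=0$, then $q=-1-3\sin^4\beta$.
By \eqref{xH}, we therefore have $q\leq0$ for $x\leq1$ whenever $\eps+\omega$ is small.
By \eqref{ode}, the function
\[
|H(\sigma)|+\int_{-\infty}^\sigma(\sigma-\sigma')\,x^2|W|\,d\sigma'
\]
is then convex there.
It is bounded as $\sigma\to-\infty$, and hence non-decreasing.
Evaluating it at $x=1$ gives \eqref{supH}.

(iii) As before, a subsequence of $u/\eps$ converges to a function $v$ with $v(\cdot,0)=v_0$ and $v_t\in L^2(a\,da\,dt)$, and $H/\eps$ converges weakly to a function $h$.
Now $x\to2a$, $\partial_\sigma\to2a\,\partial_a$ and $q\to-1$.
So the limit equations are
\[
h=\mathcal Lv,\qquad v_t=-\mathcal Lh,\qquad\mathcal L=\partial_a^2+\frac1a\partial_a-\frac1{4a^2}.
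\]
The bounds for $\beta$ and $\alpha$ become $v\geq-c\,a$ and $|v_a-v/(2a)|\leq c$.
The second of these implies $v=O(a^{1/2})$ as $a\to0$.
By (ii) and Fatou's lemma, $h(\cdot,t)$ is bounded near $0$ for almost every $t$.

The function $Y=a^{1/2}v$ satisfies $Y_{aa}=a^{1/2}h$ and $Y_t=-Y_{aaaa}\in L^2$.
For almost every $t$, it lies in $H^4(0,\infty)$ and has $Y=Y_{aa}=0$ at $a=0$.
Its odd extension therefore solves the same equation on $\bR$.
By \eqref{sign},
\[
Y_a(0,1)=-2\int_0^\infty k_1'(a)\,v_0(a)\,a^{1/2}\,da<0.
\]
This contradicts $Y\geq-c\,a^{3/2}$, and Theorem \ref{sharp} is proved.\qed

\end{document}
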